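\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\BPGL}{\mathsf{BPGL}}
\newcommand{\BPn}{\mathsf{BPGL}\langle n\rangle}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\kgl}{\mathsf{kgl}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\tk}{\tilde{k}}

\begin{document}

\title{Motivic Brown-Peterson invariants of arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
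We determine every differential in the slice spectral sequences converging to the bigraded coefficients of $\MGL$ and $\BPn$ over an arbitrary field, at each prime other than the characteristic, with or without completion. At odd primes there are none. At the prime 2 they are given by one formula involving the Bockstein and the symbol $\{-1\}$. We then show that $\pi_\star\BPn\cong(\pi_\star H\ZZ)[v_1,\ldots,v_n]$ as a module over the $v_i$ if the prime is odd, if $-1$ is a sum of two squares, or if the field contains a totally imaginary number field. The case $n=1$ determines the motivic spectral sequence for the algebraic $K$-theory of a field, and with it the kernel of the map from Milnor to Quillen $K$-theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}
This paper describes the bigraded coefficients of algebraic cobordism $\MGL$ and of the algebraic Johnson-Wilson spectra $\BPn$ over a field $k$ in terms of the motivic cohomology of $k$. When $k$ is a finite extension of $\QQ_p$ with $p>2$, Ormsby \cite{Orm} proved that
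\begin{equation}\label{eqn:Orm}
\pi_\star\BPn^\wedge_2\cong(\pi_\star H\ZZ_2)[v_1,\ldots,v_n],
\end{equation}
so that the slice spectral sequence collapses. We compute that spectral sequence for every field and every prime $\ell\neq\operatorname{char}k$, both before and after completion (Theorem \ref{thm:main}). It collapses when $\ell$ is odd. When $\ell=2$, suppose that an integral class $x$ reduces mod 2 to $\tau^ja$, where $a$ lies in Milnor $K$-theory and $j>0$ has 2-adic valuation $i$, $1\le i\le n$. Then
\[
d_r(x)=v_i\,\delta(\tau^{j-r})\,\{-1\}^{2r}\,a,\qquad r=2^i-1,
\]
where $\delta$ is the integral Bockstein. These differentials and their multiples are the only ones.

We also prove the module form of (\ref{eqn:Orm}), with no need for completion, if $\ell$ is odd, if $-1$ is a sum of two squares, or if $k$ contains a totally imaginary number field. Conversely, a splitting at the prime 2 forces $-1$ to be a sum of four squares (Theorem \ref{thm:split}). For the remaining fields we determine the 2-primary coefficients only up to extension.

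Earlier complete computations restrict either the cohomological dimension of $k$ or its cyclotomic character. Ormsby-{\O}stv{\ae}r treat $\QQ_2$ and $\QQ$ in \cite{OO13}, and extend (\ref{eqn:Orm}) to cohomological dimension at most 2 in \cite{OO14}. The real numbers are treated by Yagita, Hill and Heard \cite{Yag,Hill,Heard}, and number fields, up to extension, by Kylling \cite{Kyl}. If $k$ contains all $\ell$-power roots of unity, the $\ell$-complete analogue of (\ref{eqn:Orm}) is known; see Bachmann-Burklund-Xu \cite{BBX}, who go on to study the sphere over a larger class of fields, and Tausendpfund \cite{Tau}. Over general fields, Nandy-R\"ondigs-Zolotarev \cite{NRZ} compute the first slice differential of $\MGL$.

Closest in method is the work of Kahn \cite{Kah93,Kah97,Kah02}. He uses transfers from cyclotomic extensions to split the $K$-theory with finite coefficients of non-exceptional fields, that is, of fields whose cyclotomic Galois groups are cyclic. We use the same idea, together with the comparison with real places used in \cite{RW,OO13,Kyl}. We reach integral coefficients by factoring the whole boundary map of the slice tower through mod $\ell^s$ cohomology. We reach exceptional fields, which include all formally real fields, by a descent argument from $k(\sqrt{-1})$ (Lemma \ref{lem:descent}).

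We grade as in \cite{Orm}, so that $S^{a+b\alpha}=(S^1)^{\wedge a}\wedge\mathbb{G}_m^{\wedge b}$ and $\star$ stands for an arbitrary bidegree. We call $a$ the \emph{stem} of $a+b\alpha$. If $X$ is a motivic spectrum over a subfield of $k$, then $\pi_\star X(k)$ denotes the coefficients of its base change to $k$. All groups and spectra are localized at $\ell$ unless we say otherwise, and elements are homogeneous.

In \S\ref{sec:arith} we show that operations on Galois cohomology can often be tested on number fields and finite fields. In \S\ref{sec:real} we recall the spectral sequence over $\RR$ and use it to construct some classes over $\QQ$. These describe the boundary map over any field, as we prove in \S\ref{sec:boundary}. The main theorems and their corollaries are in \S\ref{sec:sss}. We first collect the standard results that we need.

\subsection*{Motivic cohomology over a field}
Write $A=\pi_\star H\ZZ(k)$. Its part in stem $j$ is
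\[
A_j=A_j(k)=\bigoplus_pH^p(k,\ZZ(p+j)).
\]
Thus $A_j=0$ for $j<0$ and $A_0=K^M_*(k)$. The letters $m$, $c$ and $c'$ denote powers of $\ell$ greater than 1. We write $\red_m:X\to X/m$ for reduction and $\delta_m:X/m\to\Sigma X$ for the Bockstein. We write $\iota:X/m\to X/mc$ for a map, induced by one of Moore spectra, with $\iota\red_m=c\red_{mc}$ and $\delta_{mc}\iota=\delta_m$.

\begin{thm}[Voevodsky, Rost \cite{Voe03,Voe11}]\label{thm:BK}
For $p\le w$ we have $H^p(k,\ZZ/m(w))\cong H^p_{\mathrm{\acute et}}(k,\mu_m^{\otimes w})$. Moreover $H^p_{\mathrm{\acute et}}(k,\ZZ(p))\cong K^M_p(k)$ and $H^{p+1}_{\mathrm{\acute et}}(k,\ZZ(p))=0$.\qed
\end{thm}

Suppose that $\ell=2$. We abbreviate $\bar x=\red_2x$, $\delta=\delta_2$ and $k^M_*=K^M_*/2$. Then $\pi_\star H\ZZ/2=k^M_*[\tau]$ with $|\tau|=1-\alpha$. We have $\delta(\tau)=\rho=\{-1\}$ and $\overline{\delta(\tau^j)}=j\rho\tau^{j-1}$. For an integral or mod $m$ class $x$ in stem $j$, define $\sym{x}\in k^M_*$ by
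\[
x\bmod 2=\tau^j\sym{x}.
\]
Over extensions of $\QQ(\sqrt{-1})$, let $\beta\in H^0(k,\ZZ/4(1))$ be the class of $\sqrt{-1}$. It reduces to $\tau$, and we define $\sym{x}_4\in K^M_*/4$ by $x\bmod 4=\beta^j\sym{x}_4$. If $\sqrt{-1}\notin k$, we put $\tk=k(\sqrt{-1})$. The Galois cohomology sequence of this extension gives an exact sequence
\begin{equation}\label{eqn:quad}
k^M_p(\tk)\xrightarrow{N}k^M_p(k)\xrightarrow{\rho}k^M_{p+1}(k).
\end{equation}

\subsection*{The slice spectral sequence}
Let $L=\ZZ_{(\ell)}[x_1,x_2,\ldots]$ be the Lazard ring, with $L_q$ in degree $q(1+\alpha)$. Choose the generators so that, modulo $(\ell,v_1,\ldots,v_{i-1})$, the element $v_i=x_{\ell^i-1}$ is a unit multiple of the coefficient of $T^{\ell^i}$ in the $\ell$-series $[\ell](T)$. For $1\le n\le\infty$, the spectrum $\BPn$ is the quotient of $\MGL$ by all the generators except the $v_i$ with $i\le n$.

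Throughout, $\E$ is $\MGL$ or $\BPn$, and $R$ is $L$ or $\ZZ_{(\ell)}[v_1,\ldots,v_n]$ accordingly. For $\MGL$ we put $n=\infty$. The effective covers $f_q\E$ form a tower of $\MGL$-modules, which is multiplicative for $\E=\MGL$ \cite{GRSO}.

\begin{thm}[Hopkins-Morel, Hoyois \cite{Hoy}, Spitzweck \cite{Spi}]\label{thm:slices}
We have $s_q\E=\Sigma^{q(1+\alpha)}H\ZZ\otimes R_q$, compatibly with the action of $L$. The groups $\pi_\star f_q\E$ vanish in stems below $q$. The slice tower is obtained by base change from the prime field.\qed
\end{thm}

(The statement for $\BPn$ follows from the one for $\MGL$, since $f_q$ preserves colimits.) The slice spectral sequence therefore has $E_1=R\otimes A$, and it converges to $\pi_\star\E$ with a finite filtration in each stem. We write
\[
\epsilon:\E\to s_0\E=H\ZZ,\qquad\partial:\pi_\gamma s_q\E\to\pi_{\gamma-1}f_{q+1}\E
\]
for the projection and the boundary maps. The permanent cycles in $E_1$ are the kernel of $\partial$. A monomial $\mu\in R_{q'}$ gives a map of towers $\Sigma^{q'(1+\alpha)}f_q\E\to f_{q+q'}\E$, and $\partial(\mu x)=\mu\,\partial x$.

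For $\gamma=a+b\alpha$, the group $\pi_\gamma s_q\E$ is a sum of motivic cohomology groups $H^p$ with $p=2q-a-b$. We call $p$ the \emph{cohomological degree} of $\pi_\gamma s_q\E$, of $\pi_\gamma f_q\E$, and of their mod $m$ versions. The differential $d_r$ raises it by $2r+1$.

By Theorem \ref{thm:slices}, stem 0 of $\pi_\star\MGL$ is $K^M_*$, so this ring acts on the coefficients of every $\MGL$-module. We write the action on the right. Symbols come from the sphere, so any map of spectra between $\MGL$-modules is $K^M_*$-linear. A finite separable extension $k'/k$ has a transfer $N:\pi_\star X(k')\to\pi_\star X(k)$. It is natural in $X$, satisfies the projection and base change formulas, and is the usual transfer on motivic cohomology. For a quadratic extension with involution $\sigma$ we have $N\sigma=N$, and $N$ followed by restriction is $1+\sigma$.

\begin{rmk}\label{rmk:complete}
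Completing each $f_q\E$ at $\ell$ gives a spectral sequence with the same formal properties, in which $A$ is $\pi_\star H\ZZ_\ell$. In \S\S\ref{sec:boundary}--\ref{sec:sss}, the groups $A$ and $\pi_\star f_q\E$ over $k$ and $\tk$ may be read as all local or all complete. The proofs are the same: we establish identities between operations on mod $m$ cohomology $\ell$-locally, and they persist after completion. Milnor $K$-theory, and groups over the auxiliary number fields and finite fields, are never completed.
\end{rmk}

\section{Arithmetic input from cyclotomic fields}
\label{sec:arith}
Say that $k$ is of \emph{cyclic type} if $\ell$ is odd, if $\operatorname{char}k>0$, or if $\sqrt{-1}\in k$. In these cases every extension $k(\mu_m)/k$ is cyclic. The following statement is essentially due to Kahn \cite{Kah93,Kah02}. We include a proof of the form we need.

\begin{prop}\label{prop:gen}
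Let $k_0\subseteq k$ be a subfield and let $j\ge0$. Suppose that $k$ is of cyclic type or that $j$ is even. Then $H^p(k,\ZZ/m(p+j))$ is generated by the classes $N_{k'/k}(\xi a)$, where
\[
k\subseteq k'\subseteq k(\mu_m),\qquad a\in K^M_p(k'),\qquad\xi\in H^0(k'\cap k_0(\mu_m),\ZZ/m(j)).
\]
\end{prop}
\begin{proof}
The Galois group of $k$ acts on $M=\mu_m^{\otimes j}$ through a cyclic group $G$. For $\ell=2$ and $j$ even, this holds because the squares in $(\ZZ/m)^\times$ form a cyclic group.

Let $P$ be the sum of one copy of $\ZZ[G/H]$ for each subgroup $H\le G$ and each $\xi\in M^H$. Let $P'$ be the kernel of the evident map $P\to M$. For every $H$ the map $P^H\to M^H$ is onto and $H^1(H,P)=0$, so $H^1(H,P')=0$. By the Endo-Miyata theorem \cite{EM}, a lattice with this property over a cyclic group is a summand of a permutation lattice. Shapiro's lemma and Theorem \ref{thm:BK} now give $H^{p+1}_{\mathrm{\acute et}}(k,P'\otimes\ZZ(p))=0$. Hence
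\[
H^p_{\mathrm{\acute et}}(k,P\otimes\ZZ(p))\to H^p_{\mathrm{\acute et}}(k,M\otimes^{\mathbb L}\ZZ(p))=H^p_{\mathrm{\acute et}}(k,\mu_m^{\otimes(p+j)})
\]
is onto. On the summand indexed by $(H,\xi)$ it is the map $a\mapsto N_{k'/k}(\xi a)$ on $K^M_p(k')$, where $k'$ is the fixed field of $H$. Finally, $\xi$ is defined over $F=k'\cap k_0(\mu_m)$, because $k'(\mu_m)/k'$ and $k_0(\mu_m)/F$ have the same Galois group.
\end{proof}

\begin{defn}
Let $X$ be an $\MGL$-module over $k_0$. A \emph{mod $m$ operation on stem $j$} is a family of homomorphisms
\[
\bigoplus_pH^p(k,\ZZ/m(p+j))\to\pi_\star X(k),
\]
one for each field $k\supseteq k_0$, which is $K^M_*$-linear and commutes with restrictions and transfers.
\end{defn}

Every map of spectra $H\ZZ/m\to X$ defines an operation. If $\ell=2$ and $\lambda\in\pi_\star X(k_0)$ is killed by 2, then $y\mapsto\lambda\sym{y}$ is an operation, by the projection formula. So is $y\mapsto\lambda\sym{y}_4$, if $4\lambda=0$, $4\mid m$ and $k_0\supseteq\QQ(\sqrt{-1})$. Proposition \ref{prop:gen} has the following immediate consequence.

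\begin{cor}\label{cor:test}
Suppose that $k_0$ is of cyclic type or that $j$ is even. Two mod $m$ operations on stem $j$ are equal if they agree on the finitely many classes $\xi\in H^0(F,\ZZ/m(j))$ with $k_0\subseteq F\subseteq k_0(\mu_m)$.\qed
\end{cor}

We apply this with $k_0$ a number field or a finite field. The next theorem rests on work of Borel, Quillen and Tate and on Theorem \ref{thm:BK}. For number fields see \cite[Theorem 14.5]{Lev99} and \cite[\S3]{Kyl}. For finite fields it says that motivic cohomology vanishes in degrees at least 3 and is torsion (in fact zero) in degree 2.

\begin{thm}\label{thm:numberfield}
Let $F$ be a number field or a finite field. The map
\[
H^p(F,\ZZ(w))\to\bigoplus_{F\hookrightarrow\RR}H^p(\RR,\ZZ_\ell(w))
\]
is bijective for $p\ge3$ and surjective for $p=2$. The group $H^2(F,\ZZ(w))$ is torsion.\qed
\end{thm}

We need the resulting Hasse principle for effective covers; compare \cite{OO13,Kyl}.

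\begin{lemma}\label{lem:hasse}
For $F$ as above, the map $\pi_\gamma f_q\E(F)\to\bigoplus_{F\hookrightarrow\RR}\pi_\gamma(f_q\E)^\wedge_\ell(\RR)$ is bijective in cohomological degrees $p\ge3$.
\end{lemma}
\begin{proof}
In a bounded range of stems, both sides vanish for large $q$. Use descending induction on $q$ and apply the five lemma to
\[
\pi_{\gamma+1}s_q\E\to\pi_\gamma f_{q+1}\E\to\pi_\gamma f_q\E\to\pi_\gamma s_q\E\to\pi_{\gamma-1}f_{q+1}\E.
\]
The cohomological degrees are $p-1$, $p+2$, $p$, $p$ and $p+3$. Thus the comparison map is onto on the first term and bijective on the second, fourth and fifth.
\end{proof}

Call $F$ \emph{small} if it is a finite field or a number field, the latter totally imaginary if $\ell=2$. Finite extensions of small fields are small. Every field of cyclic type contains a small field of cyclic type, namely its prime field or $\QQ(\sqrt{-1})$. For a small field the target in Lemma \ref{lem:hasse} is zero, and the long exact sequences give the following.

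\begin{cor}\label{cor:small}
Let $F$ be small. Then $\pi_\gamma f_q\E(F)$ and $\pi_\gamma(f_q\E/m)(F)$ vanish in cohomological degrees at least $3$. For both $\E$ and $\E/m$, the map $\epsilon$ is bijective in degree $j(1-\alpha)-1$ and surjective in degree $j(1-\alpha)$. Moreover
\[
\pi_{j(1-\alpha)}(f_1\E/m)(F)=R_1\otimes H^2(F,\ZZ/m(j+1))=R_1\otimes H^2(F,\ZZ(j+1))/m.\qed
\]
\end{cor}

\begin{defn}\label{defn:zeta}
For $\ell=2$ and $j\ge1$, let $\zeta_j\in\pi_{j(1-\alpha)-1}\E(\QQ(\sqrt{-1}))$ be the unique lift of $\delta_4(\beta^j)$.
\end{defn}

By uniqueness, $4\zeta_j=0$ and $\sigma\zeta_j=(-1)^j\zeta_j$. Since $\iota(\tau^j)=2\beta^j$, the class $2\zeta_j$ lifts $\delta(\tau^j)$. Over a number field containing $\sqrt{-1}$, the class $\tau^j$ has lifts $t\in\pi_{j(1-\alpha)}\E/2$, and every such lift satisfies
\begin{equation}\label{eqn:t}
\delta t=2\zeta_j,\qquad 2t=0.
\end{equation}
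The first equation holds by uniqueness. The second follows because $2t$ is the reduction of $\eta_{\mathrm{top}}\,\delta t$, where $\eta_{\mathrm{top}}$ is the topological Hopf map, which has order 2.

\section{Boundary classes over $\RR$ and $\QQ$}
\label{sec:real}
In this section $\ell=2$. We begin by naming the pattern of differentials that will turn out to hold over every field. Let $\nu$ be the 2-adic valuation, with $\nu(0)=\infty$. For a monomial $\mu$ in the generators of $R$, let $h(\mu)$ be the least $h\ge1$ such that $v_h$ divides $\mu$, and put $h(\mu)=\infty$ if there is none. The $E_1$-page is the direct sum of the groups $\mu A_j$ with $j\ge0$.

\begin{defn}\label{defn:pattern}
Let $j>0$ be even, and put $i=\nu(j)$ and $r=2^i-1$. Define
\[
Q:A_j\to A_{j-2^i},\qquad Q(x)=\delta(\tau^{j-r})\,\rho^{2r}\sym{x}.
\]
This is well defined because $2\delta=0$. A pair $(\mu,j)$ is a \emph{source} if $j>0$ and $1\le\nu(j)\le\min(h(\mu),n)$. It is a \emph{target} if $h(\mu)<\nu(j)$.

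The spectral sequence has the \emph{standard pattern} if it is the direct sum of the following pieces: one two-term complex
\[
d_r:\mu A_j\to\mu v_iA_{j-2^i},\qquad d_r(\mu x)=\mu v_iQ(x),
\]
for each source $(\mu,j)$, and the remaining summands $\mu A_j$ with no differentials.
\end{defn}

No pair is both a source and a target. The rule $(\mu,j)\mapsto(\mu v_i,j-2^i)$ is a bijection from sources to targets, with inverse $(\mu,j)\mapsto(\mu/v_h,j+2^h)$ for $h=h(\mu)$. So the definition makes sense.

For the rest of this section, all groups over $\RR$ are 2-complete. Then $A(\RR)=\ZZ_2[\rho,u]/(2\rho)$, where $u$ generates $H^0(\RR,\ZZ_2(2))$. We have $\bar u=\tau^2$ and $\delta(\tau^{2s+1})=\rho u^s$. The exponent of $\rho$ in a monomial of $E_1$ is its cohomological degree.

The next result is known \cite{Yag,Hill,Heard,Kyl}, and goes back to Hu-Kriz \cite{HK} in equivariant topology. To have it in the form we need, we deduce it from the fact that each $v_i$ is killed by a power of $\rho$ over $\RR$ (\cite{Hill}; see also \cite[\S3.2]{OO13}). The argument is that of Hill-Hopkins-Ravenel \cite[\S9]{HHR}.

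\begin{prop}\label{prop:real}
The $2$-complete slice spectral sequence over $\RR$ has the standard pattern.
\end{prop}
\begin{proof}
Suppose that the differentials shorter than $d_r$ are as stated, and choose $i$ with $2^{i-1}\le r\le2^i-1$. First let $\E=\MGL$. Then
\[
E_r[\rho^{-1}]=\bigl(L/(2,v_1,\ldots,v_{i-1})\bigr)[\rho^{\pm1},u^{2^{i-1}}],
\]
and $E_r\to E_r[\rho^{-1}]$ is injective in cohomological degrees at least $2^i-1$. The image of $d_r$ lies in those degrees. So $d_r$ is determined by its localization, and hence, by the Leibniz rule, by $d_r(u^{2^{i-1}})$.

This class has the form $y\rho^{2r+1}u^s$ with $y\in L_r$, $2s=2^i-1-r$ and $2^{i-1}\mid s$. It therefore vanishes unless $r=2^i-1$. In that case take $e$ large. The class $v_i\rho^e$ is nonzero on $E_r$, is zero in $\pi_\star\MGL^\wedge_2$, and lies in filtration $r$. It must be hit by a $d_r$ from filtration 0. Hence $d_r(u^{2^{i-1}})=v_i\rho^{2r+1}$, which gives the stated $d_r$.

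Now let $\E=\BPn$. If $i\le n$, the same injectivity holds, and $E_r[\rho^{-1}]$ is a quotient of the localized page for $\MGL$. This determines $d_r$. If $i>n$, then $E_r$ has no classes of positive filtration and cohomological degree at least $2^i-1$, so $d_r=0$.
\end{proof}

The group $\pi_{j(1-\alpha)-1}f_1\E$ has cohomological degree 3, so Lemma \ref{lem:hasse} allows the following definition, although $u$ is not defined over $\QQ$.

\begin{defn}
For even $j>0$, let $\theta_j\in\pi_{j(1-\alpha)-1}f_1\E(\QQ)$ be the unique class whose image over $\RR$ is $\partial(u^{j/2})$.
\end{defn}

\begin{lemma}\label{lem:theta}
Let $j>0$ be even, and put $i=\nu(j)$ and $r=2^i-1$.
\begin{enumerate}
\item We have $2\theta_j=0$. If $\mu\in R_q$ and $(\mu,j)$ is not a source, then $\mu\theta_j=0$ in $\pi_\star f_{q+1}\E(\QQ)$.
\item If $i\le n$, there is a lift $w_j\in\pi_\star f_r\E(\QQ)$ of $v_i\delta(\tau^{j-r})\in\pi_\star s_r\E(\QQ)$ such that $w_j\rho^{2r}$ maps to $\theta_j$.
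\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:hasse}, part (1) may be checked over $\RR$. There it says that $2u^{j/2}$ and $\mu u^{j/2}$ are permanent cycles, which is part of Proposition \ref{prop:real}.

For (2) we first work over $\RR$. We claim that for $q>r$, every $g\in\pi_{j(1-\alpha)-1}f_q\E$ is divisible by $\rho^{2r+1}$ in $\pi_\star f_q\E$. The image of $g$ in the slice is zero or a permanent cycle $y\rho^{2q+1}u^s$. By Proposition \ref{prop:real}, whether $y\rho^eu^s$ is a permanent cycle does not depend on $e\ge1$. So $y\rho^{2q-2r}u^s$ lifts to some $g'\in\pi_\star f_q\E$, and $g-g'\rho^{2r+1}$ comes from $f_{q+1}\E$. The claim follows by descending induction on $q$.

Put $z=v_iu^{(j-2^i)/2}$. Since $d_r(u^{j/2})=z\rho^{2r+1}$, the class $\partial(u^{j/2})$ is the image of a lift $\theta'\in\pi_\star f_r\E$ of $z\rho^{2r+1}$. The permanent cycle $z$ has a lift $w\in\pi_\star f_r\E$, and $\theta'-w\rho^{2r+1}$ comes from $f_{r+1}\E$. By the claim, we may change the lift $w$ so that $\theta'=w\rho^{2r+1}$.

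Now $w\rho$ lifts $z\rho$, which is the real image of the rational class $v_i\delta(\tau^{j-r})$. This class has cohomological degree 1. The obstruction to lifting it over $\QQ$ lies in a coefficient group of $f_{r+1}\E$ of cohomological degree 4, and two lifts differ by a class from cohomological degree 3. By Lemma \ref{lem:hasse} it has a lift $w_j$ with real image $w\rho$. The same lemma shows that $w_j\rho^{2r}$ maps to $\theta_j$.
\end{proof}

\section{The boundary map over a general field}
\label{sec:boundary}
We now compute $\partial:A\to\pi_\star f_1\E$. The first step is a bounded form of the familiar rational splitting of $\MGL$.

\begin{lemma}\label{lem:quasi}
For each $d\ge1$ there are a power $c$ of $\ell$ and a map $\psi:H\ZZ\to\E/f_d\E$ over the prime field with $\epsilon\psi=c$.
\end{lemma}
\begin{proof}
It suffices to treat $\MGL$. By the Thom isomorphism, $W=H\ZZ\wedge\MGL$ is a sum of suspensions of $H\ZZ$ indexed by the monomials in classes $b_q$ of degree $q(1+\alpha)$. On $q$-th slices, the Hurewicz map $\MGL\to W$ is induced by the classical Hurewicz map $L_q\to\ZZ_{(\ell)}[b_1,b_2,\ldots]_q$. This is injective with finite cokernel. The cofiber of $\MGL/f_d\MGL\to W/f_dW$ is therefore a finite extension of spectra killed by powers of $\ell$, so it is killed by some $c$. Hence $c$ times the inclusion $H\ZZ\to W/f_dW$ of the bottom summand lifts to a map $\psi$. Passing to zero slices gives $\epsilon\psi=c$.
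\end{proof}

We call $(c,\psi)$ a \emph{quasi-section}. If $(c,\psi)$ is one, then so is $(cc',c'\psi)$. Each argument below involves finitely many stems, and in those stems nothing changes if $\E$ is replaced by $\E/f_d\E$ with $d$ large. We make this replacement without comment whenever we use a quasi-section.

\begin{prop}\label{prop:even}
If $k$ is of cyclic type, then $\partial=0$ on $A$. If $\ell=2$, $\operatorname{char}k=0$ and $j>0$ is even, then
\[
\partial x=\theta_j\sym{x}\qquad\text{for all }x\in A_j.
\]
\end{prop}
\begin{proof}
The map of spectra $\partial:H\ZZ\to\Sigma f_1\E$ satisfies $c\,\partial=\partial\epsilon\psi=0$. So $\partial=\varphi\red_c$ for a map $\varphi:H\ZZ/c\to\Sigma f_1\E$ over the prime field. We evaluate the operation $\varphi$ by Corollary \ref{cor:test}. Note that for $\xi\in H^0(F,\ZZ/c(j))$, the class $\varphi(\xi)\in\pi_{j(1-\alpha)-1}f_1\E(F)$ has cohomological degree 3.

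If $k$ is of cyclic type, take $k_0\subseteq k$ small and of cyclic type. Then every $\varphi(\xi)$ vanishes by Corollary \ref{cor:small}.

In the second case take $k_0=\QQ$. Under a real embedding of $F$, the class $\xi$ becomes $\red_c(eu^{j/2})$ for an integer $e$, and $e\equiv\sym{\xi}$ mod 2. So $\varphi(\xi)$ becomes $e\,\partial(u^{j/2})$, which is also the image of $\theta_j\sym{\xi}$. Lemma \ref{lem:hasse} gives $\varphi(\xi)=\theta_j\sym{\xi}$. Hence $\varphi(y)=\theta_j\sym{y}$ for all $y$ in stem $j$.
\end{proof}

For the rest of this section, $k$ is not of cyclic type. Thus $\ell=2$, $\operatorname{char}k=0$ and $\sqrt{-1}\notin k$. Proposition \ref{prop:gen} no longer applies in odd stems, and we descend from $\tk$ instead. We write $N$ for the transfer of $\tk/k$.

\begin{lemma}\label{lem:zeta}
If $j\ge1$ and $z\in A_j(\tk)$, then $\zeta_j\sym{z}_4=0$ in $\pi_\star\E(\tk)$.
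\end{lemma}
\begin{proof}
Let $(c,\psi)$ be a quasi-section. Over $\QQ(\sqrt{-1})$, consider the mod $4c$ operations
\[
y\mapsto\psi\,\delta_{4c}(y)\qquad\text{and}\qquad y\mapsto\zeta_j\sym{y}_4
\]
on stem $j$. After applying $\epsilon$, both become $c\,\delta_{4c}(y)=\delta_4(y\bmod4)$. On the test classes $\xi$ their values lie in degree $j(1-\alpha)-1$ over a small field, where $\epsilon$ is injective. So they are equal by Corollary \ref{cor:test}. The first operation kills $\red_{4c}z$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $j$ be odd, and suppose that $b\in K^M_*(k)$ satisfies $\delta(\tau^j)b=0$ in $A$. Then $b=N(a)$ for some $a\in K^M_*(\tk)$, and $N(2\zeta_ja)=0$ in $\pi_\star\E(k)$.
\end{lemma}
\begin{proof}
Reducing the hypothesis mod 2 gives $\rho b=0$ in $k^M_*(k)$. By (\ref{eqn:quad}), $b$ is a norm modulo 2. Multiples of 2 are norms, so $b=N(a)$ for some $a$.

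The hypothesis also gives $z\in A_j(k)$ with $\bar z=\tau^jb$. The mod 4 classes $\red_4z$ and $N(\beta^ja)$ have the same reduction mod 2. Hence
\[
\red_4z=N(\beta^ja)+\iota(\tau^jb')
\]
for some $b'\in K^M_*(k)$. Restrict to $\tk$ and use $\sigma\beta^j=-\beta^j$. We find that $\sym{z}_4=a-\sigma a+2b'$ there. Since $\sigma\zeta_j=-\zeta_j$ and $\sigma b'=b'$, Lemma \ref{lem:zeta} gives
\[
0=\zeta_j(a-\sigma a+2b')=(1+\sigma)(\zeta_ja)+(1-\sigma)(\zeta_jb').
\]
Apply $N$ and use $N\sigma=N$.
\end{proof}

\begin{prop}\label{prop:cycles}
Let $x\in A_j$ with $j>0$. Then $\partial x=0$ in each of the following cases:
\begin{enumerate}
\item $j$ is odd;
\item $1\le\nu(j)\le n$ and $Q(x)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $b\in K^M_*(k)$ reducing to $\sym{x}$.

(1) We have $\delta(\tau^j)b=\delta\bar x=0$. Take $a$ as in Lemma \ref{lem:descent}, and take a lift $t$ of $\tau^j$ over $\QQ(\sqrt{-1})$. By (\ref{eqn:t}), $\delta N(ta)=N(2\zeta_ja)=0$. So $N(ta)=\bar g$ for some $g\in\pi_\star\E(k)$. Then $\epsilon g$ reduces to $\tau^jN(a)=\bar x$, and so $x=\epsilon g+2x'$ for some $x'\in A_j$. Now $\partial\epsilon g=0$, and $2x'$ is the transfer of a class over $\tk$, where $\partial=0$ by Proposition \ref{prop:even}.

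(2) Put $i=\nu(j)$ and $r=2^i-1$. The equation $Q(x)=0$ is the hypothesis of Lemma \ref{lem:descent} for the odd integer $j-r$ and the element $\rho^{2r}b$. So $\rho^{2r}b=N(a)$ with $N(2\zeta_{j-r}a)=0$.

Over $\QQ(\sqrt{-1})$, the classes $w_j$ and $v_i\cdot2\zeta_{j-r}$ of $\pi_\star f_r\E$ both lift $v_i\delta(\tau^{j-r})$. Their difference comes from $f_{r+1}\E$ in cohomological degree 3, so they are equal by Corollary \ref{cor:small}. The projection formula now gives
\[
w_j\rho^{2r}b=N(w_ja)=v_iN(2\zeta_{j-r}a)=0
\]
in $\pi_\star f_r\E(k)$. By Lemma \ref{lem:theta} and Proposition \ref{prop:even}, this class maps to $\theta_j\sym{x}=\partial x$.
\end{proof}

\section{$\pi_\star\BPn$ via the slice spectral sequence}
\label{sec:sss}
We can now read off the spectral sequence.

\begin{thm}\label{thm:main}
Let $k$ be any field, let $\ell\ne\operatorname{char}k$ be a prime, and let $\E$ be $\MGL$ or $\BPn$, $1\le n\le\infty$, localized or completed at $\ell$. If $\ell$ is odd, the slice spectral sequence for $\pi_\star\E(k)$ collapses at $E_1$. If $\ell=2$, it has the standard pattern of Definition \ref{defn:pattern}. In that case
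\[
E_\infty=\bigoplus_{(\mu,j)}\mu\,\Gamma_{\mu,j},\qquad
\Gamma_{\mu,j}=
\begin{cases}
\ker(Q:A_j\to A_{j-2^{\nu(j)}})&\text{if }(\mu,j)\text{ is a source},\\
A_j/Q(A_{j+2^{h(\mu)}})&\text{if }(\mu,j)\text{ is a target},\\
A_j&\text{otherwise}.
\end{cases}
\]
\end{thm}
\begin{proof}
If $k$ is of cyclic type, then $\partial(\mu x)=\mu\,\partial x=0$ by Proposition \ref{prop:even}, so the spectral sequence collapses. For $\ell=2$ this is the standard pattern, because $\rho^2=0$ in $k^M_2(k)$ and hence $Q=0$.

Suppose that $k$ is not of cyclic type. Let $\mu\in R_q$ be a monomial and let $x\in A_j$. If $(\mu,j)$ is not a source, then $\partial(\mu x)=0$. For $j=0$ this follows from Theorem \ref{thm:slices}, and for odd $j$ from Proposition \ref{prop:cycles}(1). For even $j>0$ it follows from Proposition \ref{prop:even} and Lemma \ref{lem:theta}(1).

Let $(\mu,j)$ be a source, put $i=\nu(j)$ and $r=2^i-1$, and let $b\in K^M_*(k)$ reduce to $\sym{x}$. By Proposition \ref{prop:even} and Lemma \ref{lem:theta}(2), $\partial(\mu x)$ is the image of
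\[
\mu w_j\rho^{2r}b\in\pi_\star f_{q+r}\E,
\]
and this class lifts $\mu v_iQ(x)$. Hence $\mu x$ survives to $E_r$, and $d_r(\mu x)=\mu v_iQ(x)$. If $Q(x)=0$, then $\mu x$ is a permanent cycle by Proposition \ref{prop:cycles}(2).

Distinct sources have distinct targets. By induction on the page, each target summand is therefore unchanged until its own differential arrives, and the kernel of that differential is $\mu\ker Q$. This kernel consists of permanent cycles, so there are no further differentials.
\end{proof}

Recall that the \emph{level} of $k$ is the least number of squares with sum $-1$. It has the form $2^s$ with $0\le s\le\infty$, and $\rho^e\neq0$ in $k^M_e(k)$ if and only if $e\le s$ \cite{EL}.

\begin{cor}\label{cor:level}
Let $\ell=2$, let $k$ have level $2^s$, and let $r=2^i-1$ with $1\le i\le n$. Then $d_r=0$ if $s<2r$, and $d_r\ne0$ if $s\ge2r+2$.
\end{cor}
\begin{proof}
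In the first case $\rho^{2r}$ is divisible by 2, so $Q=0$ on the stems with $\nu(j)=i$. In the second case take $x=\delta(\tau^{2^i+1})$. Then $\sym{x}=\rho$ and $Q(x)=\rho^{2r+2}\ne0$.
\end{proof}

We turn to the extension problem. The first step is to choose lifts with more care over fields of cyclic type.

\begin{lemma}\label{lem:lifts}
Let $k_0\subseteq k$ be small and of cyclic type, and let $j\ge1$.
\begin{enumerate}
\item There is a quasi-section $(c,\psi)$ such that every $x\in A_j$ has a lift $g\in\pi_\star\E(k)$ with $cg=\psi x$. If $x=\delta_m(y)$, then $g$ can be chosen so that also $mg=0$.
\item Suppose that $\ell=2$ and that $k_0$ is a number field, and fix a lift $t\in\pi_\star(\E/2)(k_0)$ of $\tau^j$. Then in (1) we can also arrange that $\bar g=t\sym{x}$ and, when $x=\delta_m(y)$, that $\frac m2g=2\zeta_{j+1}\sym{y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The expression $t\sym{x}$ makes sense by (\ref{eqn:t}). First let $x=\delta_m(y)$, and let $(c,\psi)$ be any quasi-section. By Proposition \ref{prop:gen} we can write $y=\sum N(\xi a)$ with $\xi\in H^0(F,\ZZ/m(j+1))$ and $F$ small. Let $g_\xi\in\pi_\star\E(F)$ be the unique lift of $\delta_m\xi$. Then
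\[
cg_\xi=\psi\delta_m\xi,\qquad mg_\xi=0,
\]
and in case (2) also
\[
\bar g_\xi=t\sym{\delta_m\xi},\qquad\tfrac m2g_\xi=2\zeta_{j+1}\sym{\xi}.
\]
Indeed, each equation holds after applying $\epsilon$, which is injective in this degree by Corollary \ref{cor:small}. So $g=\sum N(g_\xi a)$ has all the required properties.

To treat general $x$, define a mod $m$ operation $\varphi$ on stem $j$, with values in $\E/m$, as follows. In case (1) put $m=c$ and $\varphi(y)=\psi y$. In case (2) put $m=2c$ and $\varphi(y)=\psi y-\iota(t)\sym{y}$. In both cases $\epsilon\varphi=0$.

By Corollary \ref{cor:small}, the value of $\varphi$ on a test class $\xi$ comes from $R_1\otimes H^2(F,\ZZ(j+1))/m$. Since $H^2(F,\ZZ(j+1))$ is torsion, this value is killed by $\iota:\E/m\to\E/mc'$ for large $c'$. There are finitely many test classes, so Corollary \ref{cor:test} gives $\iota\varphi=0$ for some $c'$. Replace $(c,\psi)$ by $(cc',c'\psi)$. For all $x\in A_j$ we then have
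\[
\red_c\psi x=0\quad\text{in case (1)},\qquad\red_{2c}\psi x=\iota(t\sym{x})\quad\text{in case (2)}.
\]

In case (1) it follows that $\psi x=cg$ for some $g$. In case (2), applying $\delta_{2c}$ shows that $t\sym{x}=\bar g$ for some $g$. Then $\psi x-cg$ is divisible by $2c$, and after changing $g$ by a multiple of 2 we again have $\psi x=cg$.

In both cases $x'=\epsilon g-x$ is killed by $c$, and in case (2) we have $\sym{x'}=0$. By the first paragraph, $x'$ has a lift $g'$ with $cg'=0$, and with $\bar g'=0$ in case (2). Then $g-g'$ is the required lift of $x$.
\end{proof}

The next lemma lets us descend these lifts from $\tk$ to $k$.

\begin{lemma}\label{lem:norm}
Let $\ell=2$, $\operatorname{char}k=0$ and $\sqrt{-1}\notin k$. Suppose that $k$ contains a totally imaginary number field $F$, or that $-1$ is a sum of two squares in $k$, in which case put $F=\QQ$. Let $j\ge1$. Then $\tau^j$ lifts to $\pi_\star(\E/2)(k)$. Moreover, $\tau^j$ has a lift $t$ over $F(\sqrt{-1})$ whose transfer to $F$ restricts to zero over $k$.
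\end{lemma}
\begin{proof}
Let $k_1=F$ in the first case. In the second case let $k_1\subseteq k$ be generated by two elements whose squares have sum $-1$. The field $k_1$ is not formally real and has transcendence degree at most 1 over $\QQ$, so $cd_2(k_1)\le3$. Hence $f_2\E/2$ has no coefficients over $k_1$ in degrees $j(1-\alpha)$ and $j(1-\alpha)-1$, where its cohomological degrees are 4 and 5. A class of $f_1\E/2$ in these degrees thus vanishes over $k_1$ as soon as its image in $s_1\E/2$ does.

Over $\QQ$, the image of $\partial(\tau^j)$ in $s_1\E/2$ is a multiple of $\rho^3$, because $k^M_3(\QQ)=\{0,\rho^3\}$. In both cases $\rho^3=0$ in $k^M_3(k_1)$. So $\tau^j$ lifts over $k_1$.

Let $t$ be any lift of $\tau^j$ over $F(\sqrt{-1})$. Since $\epsilon N(t)=2\tau^j=0$, the class $N(t)$ comes from a class of $f_1\E/2$. Write its image in the slice as $v_1\tau^{j-1}\kappa$ with $\kappa\in k^M_2(F)$. By Corollary \ref{cor:small}, we can add to $\kappa$ any norm from $k^M_2(F(\sqrt{-1}))$ by changing $t$. By (\ref{eqn:quad}), these norms are the kernel of $\rho:k^M_2(F)\to k^M_3(F)$. In the first case $k^M_3(F)=0$, and we can arrange $\kappa=0$. In the second case we can arrange $\kappa\in\{0,\rho^2\}$. Either way $\kappa$ vanishes over $k_1$, and hence so does $N(t)$.
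\end{proof}

\begin{thm}\label{thm:split}
Let $k$, $\ell$ and $\E$ be as in Theorem \ref{thm:main}. Suppose that $\ell$ is odd, or that $-1$ is a sum of two squares in $k$, or that $k$ contains a totally imaginary number field. Then $\epsilon:\pi_\star\E\to A$ has an additive section, which extends to an isomorphism of $R$-modules $R\otimes A\cong\pi_\star\E$. That is,
\[
\pi_\star\BPn\cong(\pi_\star H\ZZ)[v_1,\ldots,v_n],\qquad\pi_\star\MGL\cong(\pi_\star H\ZZ)[x_1,x_2,\ldots],
\]
both $\ell$-locally and $\ell$-completely. Conversely, if $\ell=2$ and $\epsilon$ has an additive section, then $-1$ is a sum of four squares in $k$.
\end{thm}
\begin{proof}
In stem 0 the map $\epsilon$ is bijective, so fix $j\ge1$. We first show that the conclusion of Lemma \ref{lem:lifts}(1) holds for $k$. If $k$ is of cyclic type, this is the lemma itself.

Otherwise Lemma \ref{lem:norm} applies; choose $t$ as there. The same lemma for $j+1$ has two further consequences. First, $N(2\zeta_{j+1})=0$ over $k$, by (\ref{eqn:t}). Second, every element of $A_j$ killed by 2 has a lift killed by 2, because it has the form $\delta(\tau^{j+1}b)$ and $\tau^{j+1}$ lifts to $\E/2$.

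Take $(c,\psi)$ from Lemma \ref{lem:lifts}(2) for $\tk$ and $t$. Given $x\in A_j(k)$, let $\tilde g$ be the lift of its restriction to $\tk$ provided there. The reduction of $N\tilde g$ mod 2 is $N(t)\sym{x}=0$, so $N\tilde g=2g$ for some $g$. Then
\[
2\epsilon g=2x,\qquad2cg=2\psi x.
\]
If $x=\delta_m(y)$, we also have $mg=N(\frac m2\tilde g)=N(2\zeta_{j+1})\sym{y}=0$. Subtract from $g$ a lift of $\epsilon g-x$ that is killed by 2. The result lifts $x$ and still satisfies these equations. This is the desired conclusion for the quasi-section $(2c,2\psi)$.

Now let $(c,\psi)$ be a quasi-section for which that conclusion holds, and fix a bidegree $\gamma$ in stem $j$. Put
\[
P=\{g\in\pi_\gamma\E\mid cg=\psi\epsilon g\},\qquad P_0=P\cap\ker\epsilon.
\]
The map $\epsilon:P\to\pi_\gamma H\ZZ$ is onto, and every element of finite order has a lift in $P$ of the same order. So $P_0$ is a pure subgroup of $P$. It is killed by $c$, and a pure subgroup of bounded exponent is a direct summand \cite[Theorem 7]{Kap}. This gives the section. In particular $\partial=0$ on $R\otimes A$. The $R$-linear extension of the section induces the identity of $R\otimes A=E_\infty$ on associated graded groups, so it is an isomorphism.

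For the converse we may assume that $\operatorname{char}k=0$. An additive section makes $\epsilon$ surjective on coefficients modulo 2 and on elements killed by 2. Hence $\pi_\star\E/2\to\pi_\star H\ZZ/2$ is onto, and $d_1(\tau^2)=0$ in the slice spectral sequence of $\E/2$. On the other hand, $d_1(\tau^2)=v_1\rho^3$ over $\RR$ by Proposition \ref{prop:real}. The same formula holds over $\QQ$, since $k^M_3(\QQ)\cong k^M_3(\RR)$, and hence over $k$. So $\rho^3=0$ in $k^M_3(k)$, and $k$ has level at most 4.
\end{proof}

\begin{rmk}
A $p$-adic field with $p>2$ has level at most 2, so Theorem \ref{thm:split} applies to it and to every field containing it. For the $p$-adic field itself, the 2-complete ring $A$ lies in cohomological degrees 1 and 2, apart from $\ZZ_2$ in bidegree 0. The map $\epsilon$ is then injective in positive cohomological degrees, so the section for $\MGL$ is multiplicative. This recovers (\ref{eqn:Orm}) with its ring structure. We make no claim about multiplicative extensions over general fields.
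\end{rmk}

We end with algebraic $K$-theory. Its motivic spectral sequence is the slice spectral sequence of $\KGL$ in weight 0 \cite{Lev08}, in which $H^p(k,\ZZ(w))$ contributes to $K_{2w-p}(k)$. For non-exceptional fields and finite coefficients, the splitting in part (3) below is Kahn's \cite{Kah02}; see also \cite{Kah97}.

\begin{cor}\label{cor:K}
Let $k$ be any field. Instead of localizing at $\ell$, invert only the exponential characteristic of $k$.
\begin{enumerate}
\item If $\operatorname{char}k>0$, the motivic spectral sequence for $K_*(k)$ collapses. If $\operatorname{char}k=0$, its only differentials are
\[
H^p(k,\ZZ(w))\to H^{p+3}(k,\ZZ(w+1)),\qquad x\mapsto\delta(\tau^{w-p-1})\rho^2\sym{x},
\]
for $w-p=2,6,10,\ldots$.
\item If $\operatorname{char}k=0$, the kernel of $K^M_q(k)\to K_q(k)$ is
\[
\bigl\{\{-1,-1,-1\}\sym{x}\bigm| x\in H^{q-3}(k,\ZZ(q-1))\bigr\}.
\]
For every $k$ this kernel is killed by $2$. It is zero if $-1$ is a sum of two squares or if $k$ contains a totally imaginary number field.
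\item Under the hypotheses of Theorem \ref{thm:split}, $K_q(k)_{(\ell)}\cong\bigoplus_wH^{2w-q}(k,\ZZ(w))_{(\ell)}$.
\end{enumerate}
\end{cor}
\begin{proof}
We may localize at a prime $\ell\ne\operatorname{char}k$. In weight 0 we may also replace $\KGL$ by $\kgl=f_0\KGL$. By \cite{Spi,Hoy}, $\kgl=\MGL/(x_2,x_3,\ldots)$ when $x_2,x_3,\ldots$ are chosen to vanish on the multiplicative formal group law. The map $\MGL\to\kgl$ is onto on $E_1$-pages, and it carries a section for $\MGL$ to a section for $\kgl$. This gives (3), and it gives the collapse for odd $\ell$.

The multiplicative 2-series has degree 2. So for $\ell=2$ this choice of generators is compatible with our convention on the $v_i$, and $\kgl=\BPGL\langle1\rangle$. Theorem \ref{thm:main} now gives (1).

The map in (2) is, up to sign, the edge map from $v_1^qA_0$. Its kernel is the degree $q$ part of $Q(A_2)$, which is the displayed group. The last assertion holds because the spectral sequence collapses under the hypotheses of Theorem \ref{thm:split}.
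\end{proof}

\end{document}
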